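\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}

\title{A Short Construction of Fault-Tolerant\\ Strong Connectivity Preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgraph $H$ of an $n$-vertex directed graph $G$ is a \emph{$k$-fault-tolerant connectivity preserver} if deleting any $k$ or fewer edges leaves $G$ and $H$ with identical strongly connected components. Hoppenworth, Saranurak, and Wang \cite{HSW} proved that $O(k4^kn\log n)$ edges always suffice. By a second argument, they showed how to find a preserver with $O(8^kn\log^{5/2}n)$ edges in $\poly(2^kn)$ time.

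We prove both statements with one short construction, which outputs at most $8k4^kn\log n$ edges in $\poly(2^kn)$ time. Its only tools are minimum cuts and the single-source reachability preservers of \cite{BCR}, both of which the original proof also uses. The main new step is to let the single-source theorem itself choose the few sources that matter to each vertex.

Our algorithm is randomized, like the original one. An optional appendix makes it deterministic.
\end{abstract}

\section{Introduction}

Let $G$ be a directed graph on $n$ vertices. A spanning subgraph $H$ is a \emph{$k$-fault-tolerant ($k$-FT) connectivity preserver} of $G$ if $H-F$ and $G-F$ have the same strongly connected components (SCCs) whenever $F$ is a set of at most $k$ edges. For constant $k$, preservers of near-linear size are known to exist, but the proof takes considerable machinery. This paper is about the following question:
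\begin{center}
\emph{How much harder is it to preserve all SCCs than to preserve a single one?}
\end{center}

\paragraph{Undirected Graphs.}
Here the two tasks have one simple solution. Removing a spanning forest $k+1$ times, and keeping the removed edges, gives a preserver with $O(kn)$ edges \cite{NI}.

\paragraph{State-of-the-Art in Directed Graphs.}
Baswana, Choudhary, and Roditty \cite{BCR} showed that $2^kn$ edges preserve reachability from one source under $k$ faults, and that $\Omega(2^kn)$ edges can be necessary. Two such subgraphs preserve the SCC of one vertex. For all SCCs, Chakraborty and Choudhary \cite{CC} obtained $\tilde O(k2^kn^{2-1/k})$ edges. Hoppenworth, Saranurak, and Wang \cite[Theorem 1.1]{HSW} reduced this to $O(k4^kn\log n)$, and to $O(8^kn\log^{5/2}n)$ by a randomized algorithm running in $\poly(2^kn)$ time. Recently, Lee and Fan \cite{LF} proved that the factor $\log n$ is necessary for every $k\ge2$, and gave a subcubic-time construction of size $O(n\log n)$ for $k=2$.

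\subsection{Main Result: One Construction for Both Bounds}

We reduce the general problem directly to the single-source problem.

\begin{theorem}\label{thm:main}
For all $k\ge1$, each directed graph on $n$ vertices has a $k$-FT connectivity preserver with at most $8k4^kn\log n$ edges. A randomized algorithm finds such a preserver in $\poly(2^kn)$ time, with high probability.
\end{theorem}

Since $k4^k\le8^k$, this contains both statements of \cite[Theorem 1.1]{HSW}, and it improves the size bound in the second.

\paragraph{What Is Simpler.}
The existence proof in \cite{HSW} labels the edges of a minimal preserver and counts the labels. The count uses a new container theorem for important cuts, an anti-isolation lemma, and a coloring argument. The algorithm has a separate analysis, and it builds a directed expander hierarchy using the sparsest-cut approximation of \cite{ACMM}. We need none of these five tools. The labels, containers, anti-isolation, and coloring are replaced by one peeling argument (Claim~\ref{clm:lists}). The sparsest-cut approximation is replaced by ordinary minimum cuts (Lemma~\ref{lem:trial}). The algorithm then simply runs the existence proof.

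\paragraph{Relation to Earlier Proofs.}
We keep the plan of \cite{HSW}: handle the SCCs that meet an unbreakable set of terminals, using a few fixed roots and a few further sources per vertex, and then remove the terminals. Our exchange step (Lemma~\ref{lem:exchange}) is the one inside their hierarchy construction, which they adapt from Long, Pettie, and Saranurak \cite{LPS}. We reprove the little of it that we need.

The closest presentation is that of Lee and Fan \cite{LF} for $k=2$. They already recurse on a balanced terminal set, give each vertex a list of sources, and observe that the lists matter only along paths inside one SCC. They obtain a list by computing a cut container for every triple among five fixed terminals. For general $k$, the analogous step would involve $\binom{2k+1}{k+1}$ containers, while the theorem allows only $O(k2^k)$ list entries.

Our contributions are the container-free lists, which work for every $k$, and the way we find the terminals. The peeling is modeled on the undirected construction above. The use of a flow across a random bipartition to look for a sparse cut is borrowed from Khandekar, Rao, and Vazirani \cite{KRV}.

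\subsection{Side Result: A Deterministic Construction}

Randomness enters only in the search for a cut. Replacing that search by a textbook enumeration gives the following, which we prove in Appendix~\ref{app:det}. The proof of Theorem~\ref{thm:main} does not depend on it.

\begin{theorem}\label{thm:det}
A $k$-FT connectivity preserver with at most $8k4^kn\log n$ edges can be computed deterministically in $\poly(2^kn)$ time.
\end{theorem}

\section{Technical Overview}

\paragraph{Lists of roots.}
The single-source preserver of \cite{BCR} has in-degree at most $2^k$. So it costs $O(2^k)$ edges to let one vertex $v$ take part in the preservers to and from one root $r$. We give each vertex $v$ a list $L(v)$ of roots and pay only for those. After the faults, an SCC stays strongly connected as soon as one of its vertices appears on the lists of all of its vertices.

\paragraph{Short lists by peeling.}
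Fix a set $T$ of terminals and join them all to a new sink. A single-source preserver rooted at $v$ selects at most $2^k$ terminals, namely the in-neighbors of the sink. If $v$ reaches any terminal after the faults, it reaches a selected one. We select $k$ times, each time among the terminals not yet selected. Then, whenever $v$ reaches at most $k$ terminals, all of them have been selected.

\paragraph{Choosing the terminals.}
Let $T$ be a smallest set whose removal leaves only SCCs with at most $n/2$ vertices. Every cut of size at most $k$ then has at most $k$ terminals on one side. As a result, after the faults, each SCC reaches at most $k$ terminals, or is reached by at most $k$ terminals, or contains one of $2k+1$ fixed terminals. Lists of length $O(k2^k)$ thus handle every SCC that meets $T$. The others are left to a recursion of depth $\log n$.

\paragraph{Finding the terminals.}
The algorithm does not need a smallest set. It starts from $T=V$ and shrinks $T$ whenever it finds a cut with more terminals on each side than the size of the cut.

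\section{Preliminaries}

Throughout, $G=(V,E)$ is a simple directed graph with $n$ vertices, and $\log$ has base $2$.\footnote{Parallel edges do no harm if the running time may also depend polynomially on $|E|$. Theorem~\ref{thm:bcr} extends to them by subdividing every edge, and no other step uses simplicity.} For $S\subseteq V$, let $\delta^+(S)$ be the set of edges from $S$ to $V-S$. The \emph{size} of the cut $(S,V-S)$ is $|\delta^+(S)|$.

A \emph{fault set} is a set $F$ of at most $k$ edges. Let $\Out_F(v)$ be the set of vertices that $v$ reaches in $G-F$, and let $\In_F(v)$ be the set of vertices that reach $v$ in $G-F$. We use two immediate facts.
\begin{itemize}
\item[(F1)] The SCC $C$ of $v$ in $G-F$ is $\Out_F(v)\cap\In_F(v)$, and these two sets are the same for all $v\in C$. A path of $G-F$ with both ends in $C$ lies inside $C$.
\item[(F2)] The cuts $(\Out_F(v),V-\Out_F(v))$ and $(V-\In_F(v),\In_F(v))$ have size at most $k$, because the edges counted in their sizes belong to $F$.
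\end{itemize}

\begin{definition}[Terminal sets]
Let $T\subseteq V$, and call its elements \emph{terminals}.
\begin{itemize}
\item $T$ is \emph{balanced} if every SCC of $G-T$ has at most $n/2$ vertices.
\item $T$ is \emph{unbreakable} if every cut of size at most $k$ has at most $k$ terminals on one of its sides.
\item A cut $(S,V-S)$ is \emph{$T$-sparse} if $|\delta^+(S)|<\min(|S\cap T|,|T-S|)$.
\end{itemize}
\end{definition}

Note that a cut violating unbreakability is $T$-sparse. Apart from the computation of minimum cuts, the following is the only result that we assume in proving Theorem~\ref{thm:main}.

\begin{theorem}[Single-source preservers \cite{BCR}]\label{thm:bcr}
Given a directed graph $G$ with $n$ vertices and $m$ edges, a vertex $r$, and $k\ge1$, one can compute in $O(2^kmn)$ time a spanning subgraph $G_r^+$ such that
\begin{enumerate}
\item every vertex has in-degree at most $2^k$ in $G_r^+$, and
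\item for every fault set $F$, the vertex $r$ reaches the same vertices in $G_r^+-F$ as in $G-F$.
\end{enumerate}
\end{theorem}

Applying this to the reverse graph gives a subgraph $G_r^-$ of $G$, with out-degrees at most $2^k$, that preserves reachability \emph{to} $r$ under every fault set.

\section{Fault-Tolerant Connectivity Preservers}

Section~\ref{sec:exist} proves the size bound in Theorem~\ref{thm:main}, and Section~\ref{sec:alg} proves the time bound.

\subsection{Existential upper bound}\label{sec:exist}

We first preserve the SCCs that contain a terminal. We then choose the terminals and recurse.

\subsubsection{Preserving the components that meet an unbreakable set}

\begin{lemma}\label{lem:level}
Given $T\subseteq V$, one can compute in $\poly(2^kn)$ time a spanning subgraph $H_T$ with at most $8k4^kn$ edges and the following property. If $T$ is unbreakable and $F$ is a fault set, then every SCC of $G-F$ that meets $T$ is strongly connected in $H_T-F$.
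\end{lemma}

The construction rests on the next claim, which holds for an arbitrary set $T$.

\begin{claim}[Short lists]\label{clm:lists}
For each vertex $v$, one can compute in $\poly(2^kn)$ time a set $L^+(v)\subseteq T$ of size at most $k2^k$ such that, for every fault set $F$,
\[
|\Out_F(v)\cap T|\le k\quad\Longrightarrow\quad\Out_F(v)\cap T\subseteq L^+(v).
\]
By reversing the edges, one obtains a set $L^-(v)$ with the same guarantee for $\In_F(v)$.
\end{claim}

\begin{proof}
Start with $L=\emptyset$ and perform $k$ rounds. In each round, extend the original graph $G$ by a new vertex $z$ and an edge $(t,z)$ for every $t\in T-L$. Apply Theorem~\ref{thm:bcr} to this graph with source $v$, and add to $L$ the at most $2^k$ in-neighbors of $z$ in the resulting subgraph. Let $L^+(v)$ be the final set $L$.

Suppose that $\Out_F(v)$ contains a terminal $t\notin L^+(v)$. The edge $(t,z)$ is then present in every round. So in every round $v$ has a path to $z$ that avoids $F$, and hence it has such a path in that round's subgraph. The vertex preceding $z$ on this path is a terminal in $\Out_F(v)$, and it joins $L$ in that round. The $k$ rounds give $k$ distinct terminals of $\Out_F(v)$. Together with $t$, they show that $|\Out_F(v)\cap T|>k$.
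\end{proof}

\paragraph{Construction of $H_T$.}
Fix any $R\subseteq T$ with $|R|=\min(|T|,2k+1)$, and set
\[
L(v)=R\cup L^+(v)\cup L^-(v).
\]
For every vertex $v$ and every $r\in L(v)$, put into $H_T$ the edges entering $v$ in $G_r^+$ and the edges leaving $v$ in $G_r^-$.

\paragraph{Size Analysis and Time Complexity.}
We have $|L(v)|\le2k+1+2k2^k\le4k2^k$, and each list entry contributes at most $2\cdot2^k$ edges. Hence $|E(H_T)|\le8k4^kn$. The construction makes $O(kn)$ calls to Theorem~\ref{thm:bcr}.

\paragraph{Correctness.}
Let $T$ be unbreakable. By (F2), for every vertex $v$ and fault set $F$,
\begin{equation}\label{eq:star}
\text{if $W\in\{\Out_F(v),\In_F(v)\}$ and $|R-W|\ge k+1$, then $|W\cap T|\le k$.}
\end{equation}
Fix a fault set $F$ and an SCC $C$ of $G-F$ that meets $T$.

\begin{claim}[Common root]\label{clm:root}
Some $r\in C$ belongs to $L(v)$ for all $v\in C$.
\end{claim}

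\begin{proof}
If $C$ meets $R$, take $r\in C\cap R$. Otherwise $R\ne T$, so $|R|=2k+1$. By (F1), for $v\in C$, no vertex of $R$ lies in both $\Out_F(v)$ and $\In_F(v)$. One of these two sets therefore misses at least $k+1$ vertices of $R$, and by \eqref{eq:star} it contains at most $k$ terminals. This set contains $C$ and does not depend on the choice of $v\in C$. So Claim~\ref{clm:lists} gives $C\cap T\subseteq L(v)$ for all $v\in C$, and any $r\in C\cap T$ will do.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Take $r$ from Claim~\ref{clm:root}, and let $v\in C$. There is a path from $r$ to $v$ in $G_r^+-F$, and by (F1) it lies inside $C$. The head of each of its edges thus has $r$ on its list, so the whole path is in $H_T$. Likewise, $G_r^--F$ contains a path from $v$ to $r$, and the tail of each of its edges has $r$ on its list. Hence $v$ and $r$ are strongly connected in $H_T-F$.
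\end{proof}

\subsubsection{Choosing the terminals and recursing}

\begin{lemma}[Exchange]\label{lem:exchange}
Given a balanced set $T$ and a $T$-sparse cut $(S,V-S)$, one can find a smaller balanced set in polynomial time.
\end{lemma}

\begin{proof}
Let $A$ be a side of the cut with at most $n/2$ vertices, and let $Z$ be the set of tails of the edges in $\delta^+(S)$. Put $T'=(T-A)\cup Z$. Since $|Z|\le|\delta^+(S)|<|T\cap A|$, we have $|T'|<|T|$.

The graph $G-T'$ has no edge from $S$ to $V-S$, so each of its SCCs lies on one side of the cut. An SCC inside $A$ has at most $n/2$ vertices. An SCC outside $A$ avoids $T$, so it lies in an SCC of $G-T$ and also has at most $n/2$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, size bound]
We use induction on $n$. For $n=1$ no edges are needed. For $n\ge2$, let $T$ be a balanced set of minimum size, which exists because $V$ is balanced. By Lemma~\ref{lem:exchange} there is no $T$-sparse cut, so $T$ is unbreakable. For each SCC $D$ of $G-T$, let $H_D$ be the preserver of $G[D]$ given by induction, and set
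\[
H=H_T\cup\bigcup_D H_D .
\]
The sets $D$ are disjoint and have at most $n/2$ vertices each. Therefore
\[
|E(H)|\le8k4^k\Big(n+\sum_D|D|\log(n/2)\Big)\le8k4^kn\log n .
\]
As $H\subseteq G$, it remains to show that, for every fault set $F$, each SCC $C$ of $G-F$ is strongly connected in $H-F$. If $C$ meets $T$, this is Lemma~\ref{lem:level}. Otherwise $C$ lies in a single SCC $D$ of $G-T$. It is then strongly connected in $G[D]-F$, and hence in $H_D-F$.
\end{proof}

\subsection{Constructing the preserver in FPT time}\label{sec:alg}

The proof above needs $T$ only to be balanced and unbreakable, and all its other steps are efficient. In view of Lemma~\ref{lem:exchange}, it is enough to find a $T$-sparse cut whenever $T$ is not unbreakable. The cut that we find is allowed to have size larger than $k$.

\begin{lemma}[Finding a sparse cut]\label{lem:trial}
There is a randomized trial, consisting of one minimum-cut computation, that either returns a $T$-sparse cut or fails. If $T$ is not unbreakable, it returns a cut with probability at least $4^{-(k+2)}$.
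\end{lemma}

\begin{proof}
Split $T$ into $X$ and $Y$ by independent fair coin flips. Compute a set $S\subseteq V$ minimizing
\[
f(S)=|\delta^+(S)|+|X-S|+|Y\cap S|.
\]
This is a minimum-cut problem: add a source with an edge to each vertex of $X$, and a sink with an edge from each vertex of $Y$. Return $(S,V-S)$ if $f(S)<\min(|X|,|Y|)$, and fail otherwise. For any set $S$, the inequality $f(S)<\min(|X|,|Y|)$ is equivalent to
\begin{equation}\label{eq:surplus}
|\delta^+(S)|<|X\cap S|-|Y\cap S|\quad\text{and}\quad|\delta^+(S)|<|Y-S|-|X-S|.
\end{equation}
So any returned cut is $T$-sparse.

Now suppose that $(S_0,V-S_0)$ has size at most $k$ and has more than $k$ terminals on each side. Fix $k+1$ terminals in $S_0$. With probability at least $2^{-(k+1)}\cdot\frac12$, all of them go to $X$, and so do at least half of the remaining terminals in $S_0$. In that event $|X\cap S_0|-|Y\cap S_0|\ge k+1$. Symmetrically and independently, $|Y-S_0|-|X-S_0|\ge k+1$ with probability at least $2^{-(k+2)}$. When both events occur, $S_0$ satisfies \eqref{eq:surplus}. The minimum of $f$ is then below $\min(|X|,|Y|)$, and the trial returns a cut.
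\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, time bound]
Let $n$ be the number of vertices of the original input, fix a constant $c>0$, and let $N=\lceil(c+2)4^{k+2}\ln n\rceil$. We run the recursion of Section~\ref{sec:exist}, choosing $T$ in each call as follows. Initially $T$ is the whole vertex set of the call. A \emph{phase} runs $N$ independent trials of Lemma~\ref{lem:trial}. If some trial returns a cut, we shrink $T$ by Lemma~\ref{lem:exchange} and start a new phase. If all trials fail, we accept $T$.

The set $T$ is always balanced, so the size bound always holds. Each call has at most $n+1$ phases. At most $n-1$ calls have two or more vertices, since their vertex sets are distinct and form a laminar family. There are thus fewer than $n^2$ phases, and the total time is $\poly(2^kn)$.

A phase that starts with a set that is not unbreakable accepts it with probability at most $(1-4^{-(k+2)})^N\le n^{-(c+2)}$. So with probability at least $1-n^{-c}$, every accepted set is unbreakable and the output is a $k$-FT connectivity preserver.
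\end{proof}

\section{Conclusion and Open Problems}

Theorem~\ref{thm:main} shows that preserving all SCCs reduces, in a few elementary steps, to preserving reachability from one source. Two questions from \cite{HSW} remain.

\paragraph{Dependence on $k$.}
We pay the factor $2^k$ of Theorem~\ref{thm:bcr} twice, once to select the roots of a vertex and once to select its edges for each root. The lower bound has this factor only once. Can the two selections share a single budget of $k$ faults?

\paragraph{Construction Time.}
We have made no attempt to optimize the running time. Lee and Fan \cite{LF} achieve subcubic time for $k=2$, but we know of no near-linear time construction for any $k\ge2$.

\appendix

\section{Removing the Randomness: Proof of Theorem~\ref{thm:det}}\label{app:det}

We replace Lemma~\ref{lem:trial} by the standard enumeration of important cuts \cite[Theorem 8.36]{book}, in the following form (see also \cite[Section 2]{LMSZ}). A similar search is used for undirected graphs in \cite{AKW}, and trying all large subsets of a few fixed terminals appears in \cite{LF}.

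\begin{theorem}[Important cuts]\label{thm:imp}
Given a vertex $v$ and a nonempty set $Y\subseteq V-\{v\}$, one can list in $4^k\poly(n)$ time at most $4^k$ sets $S\subseteq V-Y$, each with $|\delta^+(S)|\le k$, such that the following holds. For every fault set $F$ with $\Out_F(v)\cap Y=\emptyset$, some listed set contains $\Out_F(v)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The proof of Lemma~\ref{lem:level} uses unbreakability only through \eqref{eq:star}. So it suffices to find, in each call, a balanced set $T$ and a set $R\subseteq T$ of size $\min(|T|,2k+1)$ that satisfy \eqref{eq:star}.

Start with $T=V$ and fix any such subset $R$. For every vertex $v$ and every $Y\subseteq R-\{v\}$ of size $k+1$, apply Theorem~\ref{thm:imp} to $G$ and to its reverse. Suppose that a listed set $S$ contains more than $k$ terminals. Since $Y$ lies outside $S$, the cut $(S,V-S)$ is $T$-sparse in $G$, or the cut $(V-S,S)$ is if $S$ came from the reverse graph. We then shrink $T$ by Lemma~\ref{lem:exchange}, choose a new $R$, and search again.

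After at most $n$ exchanges, every listed set contains at most $k$ terminals. Any set $W$ as in \eqref{eq:star} avoids one of the sets $Y$, so it lies in a listed set. Hence \eqref{eq:star} holds. Each search tries at most $2^{2k+1}n$ pairs $(v,Y)$, so the total time is $\poly(2^kn)$.
\end{proof}

\end{document}
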